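\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\Qb}{{\overline{\mathbf Q}_p}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\vb}{{\bar v}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
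\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{corank}

\begin{document}

\title[Signed Selmer groups over CM fields]{On signed Selmer groups of\\ elliptic curves over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the signed Selmer groups of a modular elliptic curve over the
compositum of all $\bZ_p$-extensions of a CM field. We show that they
are cotorsion for every choice of signs if the root number is $+1$, and
for every choice that is not invariant under complex conjugation if the
root number is $-1$.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Let $F$ be a totally real field, and let $K/F$ be a totally imaginary
quadratic extension with relative discriminant $\fd$. Let $E/F$ be a
modular elliptic curve without complex multiplication whose conductor
$\fn$ is prime to $\fd$, and write $w$ for the root number of $E/K$. Fix
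a prime $p>3$ which is prime to $\fn$. We suppose that $E$ has
supersingular reduction at exactly $d \geq 1$ primes of $F$ above $p$,
and that each of these has completion $\bQ_p$ and splits in $K$. Write
$\cS$ for the set of the $2d$ primes of $K$ lying above them, and
$v \mapsto \vb$ for the action of complex conjugation on $\cS$. These
hypotheses remain in force throughout the paper.

Let $K_\infty$ be the compositum of all $\bZ_p$-extensions of $K$, and set
$$
\Gamma:= \Gal(K_\infty/K) \simeq \bZ_p^{\rho}, \qquad \Lambda:= \bZ_p[[\Gamma]].
$$
Because of the supersingular primes, the usual $p$-primary Selmer group
of $E/K_\infty$ is not $\Lambda$-cotorsion. Following Kobayashi
\cite{Ko} and Kim \cite{Ki}, one cuts it down by replacing the local
points at each $v \in \cS$ with one of two subgroups $E^+$ and $E^-$. In
this way each of the $4^d$ \textit{signatures}
$s=(s_v) \in \{+,-\}^{\cS}$ gives rise to a signed Selmer group
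$\Sel^s(E/K_\infty)$ (see Definition \ref{D:signed}). All of these groups
are expected to be $\Lambda$-cotorsion. When $F=\bQ$, this expectation
is part of the conjecture of Kim \cite{Ki} which relates the four signed
Selmer groups to the four two-variable $p$-adic $L$-functions of
Loeffler \cite{Lo}.

We say that $s$ is \textit{symmetric} if $s_v = s_{\vb}$ for all
$v \in \cS$, and that it is \textit{mixed} otherwise. If $F=\bQ$, then
the two symmetric Selmer groups are cotorsion by the theorems of Kato
\cite{Ka} and Rohrlich \cite{Ro}, as in \cite{Ko}. Their anticyclotomic
counterparts have been studied by Darmon and Iovita \cite{DI} and by
Castella and Wan \cite{CW}, among others. If the $p$-primary Selmer group
of $E/K$ is finite, then a control theorem disposes of all signatures at
once (cf.\ \cite{Ki}).

In general, however, mixed signatures present a difficulty. The sign seen
by a character of $\Gamma$ at $v$ is determined by the parity of its
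conductor exponent, and cyclotomic and anticyclotomic characters have the
same exponent at $v$ and at $\vb$. Torsion statements for these modules
therefore tend to appear as hypotheses (see e.g.\ \cite{LP}, \cite{LS}).
For $F=\bQ$, signed Selmer groups may be compared with $p$-adic
$L$-functions by means of Beilinson--Flach elements, under further
assumptions (see \cite{BL}, \cite{BSTW}). We know of no substitute for
these elements over a general totally real field.

The following result involves no assumption on the rank of $E(K)$, on
the class number of $K$, or on the Galois module $E[p]$.

\begin{Thm} \label{T:A}
The group $\Sel^s(E/K_\infty)$ is $\Lambda$-cotorsion in each of the
following cases:

(a) $w=+1$, and $s$ is any signature;

(b) $w=-1$, and $s$ is any mixed signature;

(c) $F=\bQ$, and $s$ is any signature.
\end{Thm}

This leaves open the case in which $F \neq \bQ$, $w=-1$ and $s$ is
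symmetric. We are not able to settle that case, but we obtain the
following partial result. If $d \geq 2$, it implies that at most
$2^{d-1}$ of the $4^d$ signed Selmer groups can fail to be cotorsion.

\begin{Thm} \label{T:B}
Suppose that $w=-1$. Let $s$ and $s'$ be symmetric signatures which
differ precisely at the two primes of $K$ above a prime $\fp$ of $F$.
Assume that $F$ has a prime $\fq \neq \fp$ above $p$ which is unramified
in $K$. Then at least one of $\Sel^s(E/K_\infty)$ and
$\Sel^{s'}(E/K_\infty)$ is $\Lambda$-cotorsion.
\end{Thm}

Our results bear on Mazur's problem \cite{Ma} concerning the growth of
ranks in $\bZ_p$-extensions. (For $F=\bQ$, the number of
$\bZ_p$-extensions with unbounded rank has recently been studied via
signed Selmer groups by Kleine, Matar and Ramdorai \cite{KMR}.) Write
$K_n$ for the fixed field of $\Gamma^{p^n}$. If $\ell: \Gamma \to \bZ_p$
is a continuous surjection, write $K_\ell$ for the fixed field of its
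kernel. Fix a basis $\gamma_1,\ldots,\gamma_\rho$ of $\Gamma$.

\begin{Thm} \label{T:C}
Suppose that $w=+1$ or that $F=\bQ$.

(a) We have $\cork_{\bZ_p} \Sel_{p^\infty}(E/K_n) = O(p^{(\rho-1)n})$.

(b) There is a non-zero homogeneous polynomial $\Phi$ over $\bZ_p$ with
the following property. If
$\Phi(\ell(\gamma_1),\ldots,\ell(\gamma_\rho)) \neq 0$, then the corank
of the $p$-primary Selmer group of $E$ is bounded in the layers of
$K_\ell/K$, and $E(K_\ell)$ is finitely generated.
\end{Thm}

The main point of the proof is that anticyclotomic characters suffice
even for mixed signatures. The plus and minus conditions coincide at
unramified characters, and so by using characters ramified at a single
pair $v,\vb$ we may ignore the signs at all other primes. Global
reciprocity then shows that a class which satisfies opposite conditions
at $v$ and $\vb$ must vanish at one of these two primes. It therefore
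lies in a \textit{restricted Selmer group}, of the kind studied for CM
elliptic curves by Agboola \cite{Ag}. Such classes can be controlled
using the theorems of Cornut and Vatsal \cite{CV} and of Nekov\'a\v{r}
\cite{N1}, \cite{N2}.

The paper is arranged as follows. Section \ref{S:local} contains the
local results that we need, and in Section \ref{S:selmer} we compute the
specialisations of the duals of signed Selmer groups. Restricted Selmer
groups are discussed in Section \ref{S:restricted}, and known results on
anticyclotomic twists are recalled in Section \ref{S:anti}. Theorems
\ref{T:A}, \ref{T:B} and \ref{T:C} are proved in Sections \ref{S:ThmA},
\ref{S:ThmB} and \ref{S:ThmC} respectively.
\medskip

\noindent{\bf Notation and conventions.}
We fix embeddings of $\overline{\bQ}$ into $\mathbf{C}$ and $\Qb$. The
word `character' always means a continuous character of finite order.

We write $T$ for the $p$-adic Tate module of $E$, and we set
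$W:=E[p^\infty]$ and $V:= T \otimes \Qb$. The twist of $V$ by a character
$\chi$ is denoted by $V(\chi)$. Its cohomology is defined over a finite
extension of $\bQ_p$ and then extended to $\Qb$. The Weil pairing
identifies $V(\chi^{-1})$ with the Tate dual of $V(\chi)$, and we write
$\langle\,,\,\rangle$ for the resulting local pairings. The local
Bloch--Kato subgroups $H^1_f$ for $V(\chi)$ and $V(\chi^{-1})$ are exact
annihilators of each other. The local cohomology of $V(\chi)$ vanishes at
finite places not dividing $p$.

Suppose that $M$ is a finitely generated module over the Iwasawa algebra
of a group $\bZ_p^r$, and that $\chi$ is a character of this group. We
set $M_\chi:= M \otimes_{\chi} \Qb$. By Nakayama's lemma,
\begin{equation} \label{E:nak}
M_\chi = 0 \quad \Longleftrightarrow \quad
\text{$fM=0$ for some $f$ with $\chi(f) \neq 0$.}
\end{equation}

\section{Local conditions} \label{S:local}

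In this section we describe the specialisations of the local conditions
at primes above $p$. Until Lemma \ref{L:ord}, we view $E$ as a curve over
$\bQ_p$ with good supersingular reduction, and we write $\hat{E}$ for its
formal group. Since $p>3$, the reduction of $E$ has $p+1$ points over
$\bF_p$. Hence $E(\bQ_p)[p]=0$, and so $E$ has no point of order $p$ over
any pro-$p$ Galois extension of $\bQ_p$.

Let $k_{m,n}$ be the compositum of the unramified extension of $\bQ_p$ of
degree $p^m$ and the $n$-th layer of the cyclotomic $\bZ_p$-extension of
$\bQ_p$. The union $k_\infty$ of these fields is the maximal abelian
pro-$p$ extension of $\bQ_p$. We set
$G:=\Gal(k_\infty/\bQ_p) \simeq \bZ_p^2$ and $\Lambda_0:=\bZ_p[[G]]$. A
character of $G$ is said to have \textit{level} $n$ if its restriction to
the inertia subgroup has order $p^n$.

Define $E^+(k_{m,n})$ (resp.\ $E^-(k_{m,n})$) to be the group of those
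$P \in \hat{E}(k_{m,n})$ whose trace to $k_{m,l+1}$ lies in
$\hat{E}(k_{m,l})$ for every even (resp.\ odd) $l$ with $0 \leq l<n$. Let
$E^\pm(k_\infty)$ be the union of these groups. We regard
$E^\pm(k_\infty) \otimes \bQ_p/\bZ_p$ as a subgroup of $H^1(k_\infty,W)$
via the Kummer map. The following result is due to Kim \cite[\S2]{Ki}
(see \cite{Ko} and \cite{KO} for its one-variable versions).

\begin{theorem} \label{T:kim}
The Pontryagin dual of $E^\pm(k_\infty) \otimes \bQ_p/\bZ_p$ is a free
$\Lambda_0$-module of rank one.
\end{theorem}

Set $\bH:= \varprojlim H^1(k_{m,n},T)$; this is the Pontryagin dual of
$H^1(k_\infty,W)$. The groups $H^0(\bQ_p,E[p])$ and $H^2(\bQ_p,E[p])$ are
zero, and $H^1(\bQ_p,E[p])$ has dimension two. Hence the perfect complex
which computes the Iwasawa cohomology of $T$ is quasi-isomorphic to a
free module of rank two in degree one. Thus $\bH$ is free of rank two,
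and its formation commutes with base change. In particular, twisting and
corestriction give an isomorphism
$$
\bH_\eta \xrightarrow{\sim} H^1(\bQ_p,V(\eta^{-1}))
$$
for each character $\eta$ of $G$. We write $x(\eta)$ for the image of
$x \in \bH$.

By Theorem \ref{T:kim}, the annihilator $\bH^\pm \subseteq \bH$ of
$E^\pm(k_\infty) \otimes \bQ_p/\bZ_p$ is a free direct summand of rank
one. Choose a generator $x^\pm$ of $\bH^\pm$. Then $x^\pm(\eta) \neq 0$
for every $\eta$, and so
$$
H^1_\pm(\bQ_p,V(\eta)):= \{ z \in H^1(\bQ_p,V(\eta)) \mid
\langle x^\pm(\eta), z \rangle = 0 \}
$$
is a line. Let $\delta \in \Lambda_0$ be the determinant of $(x^+,x^-)$
with respect to a basis of $\bH$. The two lines $H^1_\pm(\bQ_p,V(\eta))$
are equal if and only if $\eta(\delta)=0$.

\begin{lemma} \label{L:parity}
Let $\eta$ be a character of $G$ of level $n$, and let
$\epsilon \in \{+,-\}$. If $n=0$, or if $\epsilon$ is the sign of
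$(-1)^n$, then
$$
H^1_\epsilon(\bQ_p,V(\eta)) = H^1_f(\bQ_p,V(\eta)).
$$
\end{lemma}

\begin{proof}
Choose $m$ so that $\eta$ factors through $\Gal(k_{m,n}/\bQ_p)$.
Restriction identifies $H^1_f(\bQ_p,V(\eta))$ with the
$\eta^{-1}$-eigenspace of $\hat{E}(k_{m,n}) \otimes_{\bZ_p} \Qb$, and the
logarithm of $\hat{E}$ shows that this eigenspace is a line. After
tensoring with $\Qb$, the $l$-th trace condition above asserts precisely
that all components of level $l+1$ vanish. Our assumption therefore
implies that the eigenspace lies in $E^\epsilon(k_{m,n}) \otimes \Qb$,
and so is annihilated by $x^\epsilon$. This gives an inclusion between
the two lines in question.
\end{proof}

\begin{lemma} \label{L:distinct}
Let $k'/\bQ_p$ be a ramified $\bZ_p$-extension, and let $\eta_0$ be a
character of $G$. Then $(\eta_0\eta)(\delta) \neq 0$ for all but finitely
many characters $\eta$ of $\Gal(k'/\bQ_p)$.
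\end{lemma}

\begin{proof}
Let $\cO$ be the ring generated over $\bZ_p$ by the values of $\eta_0$.
Consider the homomorphism
$$
\Lambda_0 \to \cO[[\Gal(k'/\bQ_p)]]; \qquad g \mapsto \eta_0(g)\, g|_{k'}.
$$
If the image of $\delta$ is non-zero, then the result follows from the
Weierstrass preparation theorem.

Suppose that the image of $\delta$ is zero. Then the plus and minus lines
agree at every $\eta_0\eta$. By Lemma \ref{L:parity}, at least one of
them is equal to $H^1_f$, and so $x^+(\eta_0\eta)$ lies in $H^1_f$ for
every $\eta$. Write $k'_j$ for the layers of $k'/\bQ_p$, and let
$$
(y_j) \in \varprojlim_j H^1(k'_j, T \otimes \cO(\eta_0^{-1}))
$$
be the image of $x^+$. This image is non-zero because $x^+$ belongs to a
basis of $\bH$. On decomposing $y_j$ into eigencomponents, we see that it
lies in the finite part of cohomology for every $j$.

Let $k$ be the field cut out by $\eta_0$. Restriction from $k'_j$ to
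$kk'_j$ is injective since $E(k_\infty)[p]=0$, and it commutes with the
transition maps for large $j$. As the finite part of $H^1(kk'_j,T)$ is
the Kummer image of $\hat{E}(kk'_j)$, we obtain a non-zero element of
$\varprojlim_j \hat{E}(kk'_j) \otimes \cO$.

On the other hand, $kk'$ is deeply ramified and $E$ is supersingular, so
a theorem of Coates and Greenberg \cite[\S4]{CG} gives
$$
E(kk') \otimes \bQ_p/\bZ_p = H^1(kk',W).
$$
By Tate local duality this means that $\varprojlim_j \hat{E}(kk'_j)=0$,
and we have a contradiction.
\end{proof}

We shall also need the following standard fact about ordinary primes.

\begin{lemma} \label{L:ord}
Let $k/\bQ_p$ be a finite extension over which $E$ has good ordinary
reduction, and let $k'/k$ be a $\bZ_p^r$-extension. Then the Iwasawa
cohomology group $H^1(k',W)^{\wedge}$ has a submodule which annihilates
$E(k') \otimes \bQ_p/\bZ_p$, and whose specialisation at each character
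$\eta$ of $\Gal(k'/k)$ spans $H^1_f(k,V(\eta^{-1}))$.
\end{lemma}

\begin{proof}
Let $T^0 \subseteq T$ be the Tate module of the formal group, and set
$V^0:=T^0 \otimes \Qb$. For each finite extension $k''/k$, we have
$H^2(k'',V^0)=0$, and the image of $H^1(k'',V^0)$ in $H^1(k'',V)$ is
$H^1_f(k'',V)$ (see \cite[\S2]{Gr}). Hence the image of
$\varprojlim H^1(k'',T^0)$, the limit being over the finite layers of
$k'/k$, annihilates $E(k') \otimes \bQ_p/\bZ_p$.

The specialisation of $\varprojlim H^2(k'',T^0)$ at $\eta$ is
$H^2(k,V^0(\eta^{-1}))=0$. By \eqref{E:nak}, this module vanishes after
localisation at the kernel of $\eta$. The descent spectral sequence now
shows that $(\varprojlim H^1(k'',T^0))_\eta$ surjects onto
$H^1(k,V^0(\eta^{-1}))$, as required.
\end{proof}

\section{Selmer groups} \label{S:selmer}

We now return to the global setting. Let $\fp$ be a supersingular prime
of $F$ above $p$, and write $\fp O_K = v\vb$. The union of the ring class
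fields of $K$ of $\fp$-power conductor contains a unique
$\bZ_p$-extension $K^{\fp}$ of $K$. It is ramified precisely at $v$ and
$\vb$, and complex conjugation acts on $\Gal(K^{\fp}/K)$ by inversion.

Let $\ell^{\fp}$ and $\ell^{\mathrm{cyc}}$ be $\bQ_p$-valued homomorphisms
on the idele class group of $K$ which cut out $K^{\fp}$ and the
cyclotomic $\bZ_p$-extension respectively. Identifying both $K_v$ and
$K_{\vb}$ with $\bQ_p$, we may normalise them so that
\begin{equation} \label{E:logs}
\ell^{\mathrm{cyc}}_v = \ell^{\mathrm{cyc}}_{\vb} = \log_p, \qquad
\ell^{\fp}_{\vb} = -\ell^{\fp}_v, \qquad
\ell^{\fp}_v|_{\bZ_p^\times} = \log_p.
\end{equation}
Here $\log_p(p)=0$.

\begin{lemma} \label{L:tower}
The localisation of $K_\infty$ at any prime above $v$ is equal to
$k_\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $\ell^{\fp}_v$ and $\ell^{\mathrm{cyc}}_v$ are
linearly independent. If they are not, then $\ell^{\fp}_v = \log_p$. Let
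$\varpi \in K$ generate a positive power of $v$. Since $\ell^{\fp}$ is
unramified outside $\fp$, we have
$$
0 = \ell^{\fp}_v(\varpi) + \ell^{\fp}_{\vb}(\varpi)
  = \ell^{\fp}_v(\varpi/\overline{\varpi}).
$$
Thus $(\varpi/\overline{\varpi})^{p-1}$ is a power of $p$. This is
impossible, because its valuations at $v$ and $\vb$ have opposite signs.
\end{proof}

We may therefore apply Section \ref{S:local} at each $v \in \cS$. We fix
a prime of $K_\infty$ above each prime $u$ of $K$ dividing $p$, and we
write $\bH_u$ for the $\Lambda$-module induced from the local Iwasawa
cohomology of $T$ at this prime. If $v \in \cS$, then
$\bH_v = \Lambda \otimes_{\Lambda_0} \bH$ is free of rank two. We write
$x_v^\pm \in \bH_v$ and $\delta_v \in \Lambda$ for the images of $x^\pm$
and $\delta$.

\begin{definition} \label{D:signed}
The \textit{signed Selmer group} $\Sel^s(E/K_\infty)$ consists of the
classes in $H^1(K_\infty,W)$ which lie in
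$E^{s_v}(k_\infty) \otimes \bQ_p/\bZ_p$ at every prime above each
$v \in \cS$, and which lie in the image of the local Kummer map at all
other places. \qed
\end{definition}

Let $\Omega$ be the maximal extension of $K$ that is unramified outside
$p\fn$. The Pontryagin dual $\cX$ of $H^1(\Omega/K_\infty,W)$ is a
finitely generated $\Lambda$-module. For each $u \mid p$, the dual of
localisation is a $\Lambda$-linear map $\bH_u \to \cX$.

Define $\bL_u^s \subseteq \bH_u$ to be $\Lambda x_u^{s_u}$ if
$u \in \cS$, and to be the submodule induced from that of Lemma
\ref{L:ord} if $u \notin \cS$. Let $X^s$ be the quotient of $\cX$ by the
images of all of the $\bL_u^s$. These images annihilate
$\Sel^s(E/K_\infty)$, and so there is a surjection
\begin{equation} \label{E:surj}
X^s \twoheadrightarrow \Sel^s(E/K_\infty)^{\wedge}.
\end{equation}
We shall prove Theorems \ref{T:A} and \ref{T:B} by showing that the
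relevant modules $X^s$ are $\Lambda$-torsion.

For a character $\chi$ of $\Gamma$, let $\Sel^s(\chi)$ denote the space
of classes $z \in H^1(\Omega/K,V(\chi))$ such that
$$
\loc_u(z) \in
\begin{cases}
H^1_{s_u}(K_u,V(\chi)) & \text{if $u \in \cS$;}\\
H^1_f(K_u,V(\chi)) & \text{if $u \mid p$ and $u \notin \cS$.}
\end{cases}
$$
Imposing the condition $H^1_f$ at every $u \mid p$ instead gives the
Bloch--Kato Selmer group $H^1_f(K,V(\chi))$.

\begin{proposition} \label{P:control}
Let $Y$ be the quotient of $\cX$ by the images of any collection of
submodules $\bL_u \subseteq \bH_u$ $(u \mid p)$, and let $\chi$ be a
character of $\Gamma$. Then $Y_\chi$ is the linear dual of
$$
\{ z \in H^1(\Omega/K,V(\chi)) \mid
\text{$\langle x(\chi), \loc_u(z) \rangle = 0$ for all $u \mid p$ and
$x \in \bL_u$} \}.
$$
In particular, $X^s_\chi$ is dual to $\Sel^s(\chi)$.
\end{proposition}

\begin{proof}
Let $K_\chi$ be the field cut out by $\chi$. Since $\cS$ is non-empty, we
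have $E(K_\infty)[p]=0$. The inflation-restriction sequence therefore
gives an isomorphism
$$
H^1(\Omega/K_\chi,W) \xrightarrow{\sim}
H^1(\Omega/K_\infty,W)^{\Gal(K_\infty/K_\chi)}.
$$
Dualising, inverting $p$ and taking $\chi$-components shows that
$\cX_\chi$ is dual to $H^1(\Omega/K,V(\chi))$. Restriction and
corestriction are adjoint under the local pairings, so the image of
$x \in \bH_u$ in $\cX_\chi$ is the linear form
$z \mapsto \langle x(\chi),\loc_u(z) \rangle$. The result now follows
from the right exactness of $M \mapsto M_\chi$.
\end{proof}

\section{Restricted Selmer groups} \label{S:restricted}

Fix a complex conjugation $c \in \Gal(\overline{\bQ}/F)$. A character
$\chi$ of $\Gamma$ is \textit{anticyclotomic} if
$\chi(cgc)=\chi(g)^{-1}$ for all $g$. Throughout this section, $\chi$
denotes such a character, and $v$ denotes a prime in $\cS$.

The rule $z^c(g):= c\, z(cgc)$ on cocycles induces isomorphisms
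\begin{align*}
H^1(\Omega/K,V(\chi)) &\xrightarrow{\sim} H^1(\Omega/K,V(\chi^{-1})),\\
H^1(K_{\vb},V(\chi)) &\xrightarrow{\sim} H^1(K_v,V(\chi^{-1})),
\end{align*}
and these respect the finite local conditions.

We write $\Sel_{\mathrm{rel}}(\chi)$ for the space of classes in
$H^1(\Omega/K,V(\chi))$ which lie in $H^1_f$ at every prime above $p$
other than $v$ and $\vb$. Following \cite[\S3]{Ag}, we define the
\textit{restricted Selmer groups} by
\begin{align*}
\Sigma_v(\chi) &:= \{ z \in \Sel_{\mathrm{rel}}(\chi) \mid \loc_v(z)=0 \},\\
\Sigma_{\vb}(\chi) &:= \{ z \in \Sel_{\mathrm{rel}}(\chi) \mid \loc_{\vb}(z)=0 \}.
\end{align*}

The next lemma is an instance of the isotropy of global classes for a
local quadratic form. This principle is familiar from the study of the
parity of Selmer ranks (see e.g.\ \cite{MR}).

\begin{lemma} \label{L:isotropy}
Suppose that $z \in \Sel_{\mathrm{rel}}(\chi)$, and that $\loc_v(z)$ is a
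non-zero element of $H^1_f(K_v,V(\chi))$. Then
$\loc_{\vb}(z) \in H^1_f(K_{\vb},V(\chi))$.
\end{lemma}

\begin{proof}
Set $b:= z \cup z^c \in H^2(K,\Qb(1))$. Both the Weil pairing and the cup
product of classes of degree one are skew-symmetric, and so
$b^c = z^c \cup z = b$. Hence $\inv_v(b) = \inv_{\vb}(b)$. All other
local invariants of $b$ are zero. Global reciprocity therefore yields
$$
\langle \loc_v(z), \loc_v(z^c) \rangle = \inv_v(b) = 0.
$$
As $\loc_v(z)$ spans the line $H^1_f(K_v,V(\chi))$, we deduce that
$\loc_v(z^c)$ lies in $H^1_f(K_v,V(\chi^{-1}))$. This is equivalent to
the desired assertion.
\end{proof}

\begin{proposition} \label{P:mixed}
Suppose that $\chi$ is unramified at all primes of $\cS$ other than $v$
and $\vb$, and that $\chi(\delta_v\delta_{\vb}) \neq 0$. Let $s$ be any
signature with $s_v \neq s_{\vb}$. Then
$$
\Sel^s(\chi) \subseteq \Sigma_v(\chi) \cup \Sigma_{\vb}(\chi).
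$$
\end{proposition}

\begin{proof}
Let $z \in \Sel^s(\chi)$. The case $n=0$ of Lemma \ref{L:parity} shows
that $z \in \Sel_{\mathrm{rel}}(\chi)$.

The character $\chi$ has the same level $n$ at $v$ and at $\vb$. After
interchanging these primes if necessary, we may assume that $s_v$ is the
sign of $(-1)^n$. Then $H^1_{s_v} = H^1_f$ at both $v$ and $\vb$. If
$\loc_v(z) \neq 0$, then Lemma \ref{L:isotropy} gives
$$
\loc_{\vb}(z) \in H^1_{s_v}(K_{\vb},V(\chi)) \cap
H^1_{s_{\vb}}(K_{\vb},V(\chi)).
$$
This intersection is zero because $\chi(\delta_{\vb}) \neq 0$.
\end{proof}

We say that $\chi$ \textit{has rank one} if $H^1_f(K,V(\chi))$ and the
$\chi^{-1}$-eigenspace of $E(K_\chi) \otimes \Qb$ are both
one-dimensional. The Kummer map then identifies these two spaces. The
following result is an analogue of \cite[Proposition 6.5]{Ag}.

\begin{proposition} \label{P:rankone}
If $\chi$ has rank one, then $\Sigma_v(\chi) = \Sigma_{\vb}(\chi) = 0$.
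\end{proposition}

\begin{proof}
Let $p^n$ be the order of $\chi$, and let $M$ be the isotypic component
of $E(K_\chi) \otimes \bQ$ which corresponds to the faithful irreducible
rational representation of the cyclic group $\Gal(K_\chi/K)$. By
assumption, $M$ has dimension one over $\bQ(\mu_{p^n})$. Since
$\bQ(\mu_{p^n}) \otimes \bQ_p$ is a field, $M \otimes \bQ_p$ is an
irreducible representation of $\Gal(K_\chi/K)$.

For any $u \mid p$, the localisation map from $M \otimes \bQ_p$ to
$\bigoplus_{u' \mid u} H^1(K_{\chi,u'},T \otimes \bQ_p)$ is equivariant.
It is non-zero because a point of infinite order has non-zero logarithm.
Hence it is injective. Passing to eigenspaces, we see that $\loc_u$ is
injective on $H^1_f(K,V(\chi))$. By applying $c$, we find that
$H^1_f(K,V(\chi^{-1}))$ is spanned by a class $y$ with $\loc_u(y) \neq 0$
for all $u \mid p$.

Now suppose that $z \in \Sigma_v(\chi)$. Global reciprocity applied to
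$z \cup y$ gives $\langle \loc_{\vb}(z), \loc_{\vb}(y) \rangle=0$. Thus
$\loc_{\vb}(z)$ lies in $H^1_f$, and so $z \in H^1_f(K,V(\chi))$. Since
$\loc_v(z)=0$, it follows that $z=0$. The argument for
$\Sigma_{\vb}(\chi)$ is the same.
\end{proof}

\section{Anticyclotomic twists} \label{S:anti}

In this section we collect the global results on which our proofs depend.
Let $\fq$ be a prime of $F$ above $p$ which is unramified in $K$, and let
$G(\fq^\infty)$ be the Galois group over $K$ of the union of the ring
class fields of $\fq$-power conductor. A character of $G(\fq^\infty)$
which is trivial on the torsion subgroup may be viewed as an
anticyclotomic character of $\Gamma$ that is unramified outside $\fq$.

The ideals $\fn$, $\fd$ and $\fq$ are pairwise coprime, and $E$ is
modular and has no complex multiplication. We therefore have the
following result of Cornut and Vatsal \cite[Theorems 1.4 and 1.5]{CV}.

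\begin{theorem} \label{T:CV}
For every sufficiently large $n$, there is a character $\chi$ of
$G(\fq^\infty)$ of conductor $\fq^n$, trivial on the torsion subgroup,
such that the order of vanishing of $L(E/K,\chi,s)$ at $s=1$ is zero if
$w=+1$, and is one if $w=-1$.
\end{theorem}

\begin{theorem} \label{T:Nek}
Let $\chi$ be a character of $G(\fq^\infty)$ which is trivial on the
torsion subgroup.

(a) If $L(E/K,\chi,1) \neq 0$, then $H^1_f(K,V(\chi))=0$.

(b) If $L(E/K,\chi,s)$ has a simple zero at $s=1$, then $\chi$ has rank
one.
\end{theorem}

\begin{proof}
Part (a) is \cite[Theorem A$'$]{N2}. For a curve without complex
multiplication, that theorem requires an element of
$\Gal(\overline{\bQ}/F)$ which acts non-trivially on $K$, and whose
eigenvalues $\lambda_1,\lambda_2$ on $V$ satisfy
$\lambda_1^2 = 1 \neq \lambda_2^2$. Choose a basis of $T$ in which $c$
acts as $\mathrm{diag}(1,-1)$. By Serre's open image theorem \cite{Se},
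some $h \in \Gal(\overline{\bQ}/K)$ acts as $\mathrm{diag}(1,1+p^a)$ with
$a \geq 1$. The element $ch$ has the required properties.

Part (b) is obtained by combining the Gross--Zagier formula of Yuan,
Zhang and Zhang \cite{YZZ} with the main theorem of \cite{N1}. The former
shows that the $\chi$-component of a suitable CM point is non-zero. The
latter then shows that this component spans the corresponding eigenspace
of the Mordell--Weil group, and that the corresponding part of the
Tate--Shafarevich group is finite.
\end{proof}

If $\fq=\fp$ is a supersingular prime, then the characters in Theorem
\ref{T:CV} are characters of $\Gal(K^{\fp}/K)$ of level $n-1$ at each of
the two primes above $\fp$. In particular, both parities of the level
occur infinitely often.

\section{Proof of Theorem \ref{T:A}} \label{S:ThmA}

\begin{proposition} \label{P:plus}
Suppose that $w=+1$. Let $\fp$ be a supersingular prime of $F$ above $p$,
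and let $s$ be any signature. Then $\Sel^s(\chi)=0$ for all but finitely
many characters $\chi$ of $\Gal(K^{\fp}/K)$.
\end{proposition}

\begin{proof}
Write $\fp O_K = v\vb$. We first consider the case $s_v = s_{\vb}$.
Theorems \ref{T:CV} and \ref{T:Nek}(a) provide a character $\chi_0$ of
$\Gal(K^{\fp}/K)$ with $H^1_f(K,V(\chi_0))=0$, whose level $n$ at $v$ and
$\vb$ is such that $(-1)^n$ has sign $s_v$. This character is unramified
at all other primes of $\cS$. Hence Lemma \ref{L:parity} gives
$$
\Sel^s(\chi_0) = H^1_f(K,V(\chi_0)) = 0.
$$
By Proposition \ref{P:control} and \eqref{E:nak}, the module $X^s$ is
killed by some $f \in \Lambda$ with $\chi_0(f) \neq 0$. The image of $f$
in $\bZ_p[[\Gal(K^{\fp}/K)]]$ is non-zero, and so it vanishes at only
finitely many characters. At every other character $\chi$ of
$\Gal(K^{\fp}/K)$ we have $X^s_\chi=0$, whence $\Sel^s(\chi)=0$.

Suppose next that $s_v \neq s_{\vb}$. Let $s'$ (resp.\ $s''$) be the
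signature obtained from $s$ by changing the sign at $v$ (resp.\ at
$\vb$). It is clear from the definitions that
$$
\Sel^s(\chi) \cap \Sigma_v(\chi) \subseteq \Sel^{s'}(\chi), \qquad
\Sel^s(\chi) \cap \Sigma_{\vb}(\chi) \subseteq \Sel^{s''}(\chi).
$$
The extension $K^{\fp}/K$ is ramified at $v$ and $\vb$, and so the
decomposition groups at these primes are open. Lemma \ref{L:distinct}
therefore implies that $\chi(\delta_v \delta_{\vb}) \neq 0$ for all but
finitely many $\chi$. For such $\chi$, Proposition \ref{P:mixed} yields
$$
\Sel^s(\chi) \subseteq \Sel^{s'}(\chi) \cup \Sel^{s''}(\chi).
$$
The result now follows from the case already treated.
\end{proof}

{\it Proof of Theorem \ref{T:A}.} In view of \eqref{E:nak},
\eqref{E:surj} and Proposition \ref{P:control}, it suffices in each case
to find a single character $\chi$ of $\Gamma$ with $\Sel^s(\chi)=0$.

(a) Such a character is supplied by Proposition \ref{P:plus}.

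(b) Choose $v \in \cS$ with $s_v \neq s_{\vb}$, and let $\fp$ be the
prime of $F$ below $v$. By Theorems \ref{T:CV} and \ref{T:Nek}(b),
infinitely many characters of $\Gal(K^{\fp}/K)$ have rank one. By Lemma
\ref{L:distinct}, we may choose such a character $\chi$ with
$\chi(\delta_v\delta_{\vb}) \neq 0$. Propositions \ref{P:mixed} and
\ref{P:rankone} then give $\Sel^s(\chi)=0$.

(c) By (a) and (b), we may assume that $s=(\epsilon,\epsilon)$ is
symmetric. We recall the usual argument in this case. Let $E^K$ be the
quadratic twist of $E$ by $K$. By \cite{Ro}, we have
$$
L(E,\psi,1)\, L(E^K,\psi,1) \neq 0
$$
for all but finitely many characters $\psi$ of the cyclotomic
$\bZ_p$-extension of $\bQ$. Choose such a $\psi$ of order $p^n$, where
$(-1)^n$ has sign $\epsilon$, and let $\chi$ be its restriction to $K$.
Kato's theorem \cite[Theorem 14.2]{Ka} shows that the Bloch--Kato Selmer
groups of the twists of $E$ and $E^K$ by $\psi$ vanish. Their direct sum
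is $H^1_f(K,V(\chi))$, which is equal to $\Sel^s(\chi)$ by Lemma
\ref{L:parity}. \qed

\section{Proof of Theorem \ref{T:B}} \label{S:ThmB}

We retain the notation of Theorem \ref{T:B}, and we write
$\fp O_K=v\vb$. We may assume that $s_v = s_{\vb}=+$ and that
$s'_v=s'_{\vb}=-$.

Using Theorems \ref{T:CV} and \ref{T:Nek}(b), choose an anticyclotomic
character $\chi$ of rank one which is unramified outside $\fq$. If $\fq$
is supersingular, we also require that the parity of the level of $\chi$
above $\fq$ corresponds to the sign of $s$ there. By Lemmas
\ref{L:parity} and \ref{L:ord}, the specialisation of
$\bL_u^s = \bL_u^{s'}$ at $\chi$ then spans $H^1_f$ for every $u \mid p$
other than $v$ and $\vb$.

Let $Y$ be the quotient of $\cX$ by the images of the modules $\bL_u^s$
with $u \neq v,\vb$. Let $R$ be the localisation of $\Lambda$ at the
kernel of $\chi$.

\begin{proposition} \label{P:iso}
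The natural maps
$$
\bH_v \otimes_\Lambda R \to Y \otimes_\Lambda R, \qquad
\bH_{\vb} \otimes_\Lambda R \to Y \otimes_\Lambda R
$$
are isomorphisms.
\end{proposition}

\begin{proof}
By Proposition \ref{P:control}, the specialisation at $\chi$ of the
cokernel of $\bH_v \to Y$ is dual to $\Sigma_v(\chi)$. This space is zero
by Proposition \ref{P:rankone}, and so the first map is surjective.
Likewise, the second map is surjective. Their sources are free of rank
two over the domain $R$, so it remains to show that
$\rk_\Lambda(Y) \geq 2$.

Let $\chi'$ be any character of $\Gamma$. As $K$ is totally imaginary,
the global Euler characteristic formula gives
$\dim H^1(\Omega/K,V(\chi')) \geq [K:\bQ]$. The local condition defined
by $\bL_u^s$ has codimension $[K_u:\bQ_p]$. Hence
$$
\dim Y_{\chi'} \geq [K:\bQ] - \sum_{u \mid p,\ u \neq v,\vb} [K_u:\bQ_p] = 2.
$$
Now $Y[1/h]$ is free over $\Lambda[1/h]$ for some non-zero
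$h \in \Lambda$, and we may choose $\chi'$ with $\chi'(h) \neq 0$. It
follows that $\rk_\Lambda(Y) \geq 2$.
\end{proof}

{\it Proof of Theorem \ref{T:B}.} Suppose that neither $X^s$ nor $X^{s'}$
is a torsion module. By Proposition \ref{P:iso}, $Y \otimes R$ is free of
rank two, and the image in it of each of the elements $x_v^\pm$,
$x_{\vb}^\pm$ belongs to a basis. We have
$$
X^s = Y/(x_v^+,x_{\vb}^+), \qquad X^{s'} = Y/(x_v^-,x_{\vb}^-).
$$
Our supposition therefore implies that the images of $x_v^+$ and
$x_{\vb}^+$ differ by a unit of $R$, and that the same is true of $x_v^-$
and $x_{\vb}^-$. Taking exterior squares and applying Proposition
\ref{P:iso} once more, we find that $\delta_v$ and $\delta_{\vb}$ differ
by a unit of $R$. Thus
\begin{equation} \label{E:deltas}
a\,\delta_v = b\,\delta_{\vb}
\end{equation}
for some $a,b \in \Lambda$ with $\chi(ab) \neq 0$.

It follows from \eqref{E:logs} that $\ell^{\mathrm{cyc}} - \ell^{\fp}$
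cuts out a $\bZ_p$-extension $K'/K$ which is unramified at $v$ and
ramified at $\vb$. Let $\eta$ run through the characters of $\Gal(K'/K)$.
Each $\chi\eta$ is unramified at $v$, and so $(\chi\eta)(\delta_v)=0$ by
Lemma \ref{L:parity}.

On the other hand, Lemma \ref{L:distinct} shows that
$(\chi\eta)(\delta_{\vb}) \neq 0$ for all but finitely many $\eta$. Since
$\chi(b) \neq 0$, the Weierstrass preparation theorem shows that also
$(\chi\eta)(b) \neq 0$ for all but finitely many $\eta$. This contradicts
\eqref{E:deltas}. Hence one of $X^s$ and $X^{s'}$ is torsion, and the
theorem follows from \eqref{E:surj}. \qed

\section{Proof of Theorem \ref{T:C}} \label{S:ThmC}

Suppose that $w=+1$ or that $F=\bQ$. We showed in Section \ref{S:ThmA}
that $X:= \bigoplus_s X^s$ is a torsion $\Lambda$-module, where the sum
is over all signatures. Hence $X$ is a quotient of $(\Lambda/f)^e$ for
some $e \geq 1$ and some non-zero $f \in \Lambda$.

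\begin{proposition} \label{P:corank}
For every finite extension $L/K$ contained in $K_\infty$, we have
$$
\cork_{\bZ_p} \Sel_{p^\infty}(E/L) \leq
e \cdot \rk_{\bZ_p} \left( \bZ_p[\Gal(L/K)]/(f) \right).
$$
\end{proposition}

\begin{proof}
Let $\chi$ be a character of $\Gal(L/K)$, and write $n_v$ for its level
at $v \in \cS$. Let $s$ be the signature given by the signs of the
numbers $(-1)^{n_v}$. Lemma \ref{L:parity} gives
$H^1_f(K,V(\chi)) = \Sel^s(\chi)$, and so Proposition \ref{P:control}
implies that
$$
\dim H^1_f(K,V(\chi)) \leq \dim X_\chi \leq e \cdot \dim (\Lambda/f)_\chi.
$$
We obtain the result by summing over $\chi$.
\end{proof}

{\it Proof of Theorem \ref{T:C}.} Identify $\Lambda$ with
$\bZ_p[[t_1,\ldots,t_\rho]]$ via $\gamma_i \mapsto 1+t_i$.

(a) Write $f = p^\mu g$ with $g \notin p\Lambda$. For $L=K_n$, the rank
on the right-hand side of Proposition \ref{P:corank} is at most
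$$
\dim_{\bF_p} \bF_p[[t_1,\ldots,t_\rho]]/(g,t_1^{p^n},\ldots,t_\rho^{p^n}).
$$
This quotient is spanned by those monomials, with all exponents less than
$p^n$, which are not divisible by the lexicographically least monomial of
$g$ modulo $p$. There are $O(p^{(\rho-1)n})$ such monomials.

(b) Let $\Phi$ be the non-zero homogeneous component of $f$ of least
degree $j$. The image of $f$ in
$\bZ_p[[\Gal(K_\ell/K)]] \simeq \bZ_p[[t]]$ is obtained by the
substitution $t_i \mapsto (1+t)^{\ell(\gamma_i)}-1$, and the coefficient
of $t^j$ in it is $\Phi(\ell(\gamma_1),\ldots,\ell(\gamma_\rho))$. If
this is non-zero, then $f$ vanishes at only finitely many characters of
$\Gal(K_\ell/K)$. Proposition \ref{P:corank} then shows that the Selmer
coranks in the layers of $K_\ell/K$ are bounded.

In particular, $E(K_\ell)/E(L)$ is a torsion group for some finite layer
$L$. Since $K_\ell/K$ is abelian, the torsion subgroup of $E(K_\ell)$ is
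finite by Serre's theorem \cite{Se}; let $m$ be its order. If
$P \in E(K_\ell)$ and $\sigma \in \Gal(K_\ell/L)$, then $\sigma P - P$ is
a torsion point, and so $mP \in E(L)$. Therefore $E(K_\ell)$ is finitely
generated. \qed

\end{document}
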